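\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\br}[1]{\bigl\langle #1 \bigr\rangle}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Mirzakhani's recursion through apparent singularities]
{Mirzakhani's recursion through apparent singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mirzakhani's recursion for the intersection numbers
of $\psi$ and $\kappa_1$ classes, and with it of the Witten--Kontsevich
theorem. The proof applies Stokes' theorem on $\Mbar_{g,n}$ itself, using the
condition that a second order differential equation have no logarithmic
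solution at a marked point.
\end{abstract}

\maketitle

\section{Introduction}

Mirzakhani's recursion \cite{Mir1,Mir2} expresses an integral of $\psi$ and
$\kappa_1$ classes over $\Mbar_{g,n}$ through integrals over the locus where
the first marked point lies on a sphere with three special points. It therefore
looks like a localization formula. Safnuk \cite{Saf} derived it as one, by
lifting the integral with the McShane--Mirzakhani identity to infinite covers
that carry torus actions, and extending equivariant localization to the
singular forms that arise there.

We prove the same recursion, the concluding result of \cite{Saf} and
Theorem~\ref{thm:Recursion} below, by localizing on $\Mbar_{g,n}$ directly.
Second order differential equations with exponent differences $a_1,\dots,a_n$
at the marked points form an affine bundle modelled on the cotangent bundle,
and its class is $\kappa_1-\sum a_i^2\psi_i$. When $a_1$ is a positive integer,
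the equations without logarithmic solutions at the first point form a
hypersurface in this bundle. The hypersurface makes the top power of the class
exact, except where that point lies on a sphere with three special points.
There the equation is hypergeometric, and the residues can be written down.

The recursion is equivalent to the Witten--Kontsevich theorem \cite{MS,LX}, so
it should be compared with all proofs of that theorem. These rest on ribbon
graphs \cite{Kon}, on hyperbolic geometry \cite{Mir1,Mir2,Saf}, on the ELSV
formula \cite{OP,KL}, on double ramification cycles and virtual localization
\cite{AHS,BLS}, or on compactified strata of $k$-differentials \cite{Sau}. The
proof of the general Virasoro conjecture proposed in \cite{LW} compares traces
on derived stacks of stable maps. We use none of this, and no matrix model or
integrable hierarchy. Our input from moduli theory is the description of the
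cotangent bundle by quadratic differentials and the restriction of $\kappa_1$
and $\psi_i$ to the boundary.

The closest earlier work is that of Sauvaget \cite{Sau}. He obtains the
recursion from the vanishing of a volume at cone angle $4\pi$, proved by flat
geometry, and he proposes isomonodromic deformations as the reason for this
vanishing; see also \cite{TWZ}. Lemma~\ref{lem:Degenerate} is an elementary
holomorphic counterpart of that idea. The difference equation
\eqref{eq:Difference} is due to Du \cite{Du}, who deduced it from Mirzakhani's
theorem, and the case $a=1$ of Proposition~\ref{prop:Integer} is the string
equation of Do and Norbury \cite{DN}. Our use of Stokes' theorem is modelled on
Bott's residue formula \cite{Bott}. For smooth curves, the link between
projective connections and $\kappa_1$ is well known \cite{ZT,BS,EFW}; we prove
the version we need for stable curves. The factorization in
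Lemma~\ref{lem:Obstruction} is classical, and is familiar as the fusion rule
for degenerate fields \cite{BPZ}. To our knowledge, the new ingredient is
Theorem~\ref{thm:Localization} and its application to this hypersurface.

Section~\ref{sect:Local} contains the localization formula, for any affine
bundle modelled on a cotangent bundle. Section~\ref{sect:Proj} constructs the
bundle and the hypersurface over $\Mbar_{g,n}$. In Section~\ref{sect:Res} we
evaluate the residues and read off the recursion.

\section{Localization for twisted cotangent bundles}
\label{sect:Local}

Let $M$ be a compact complex orbifold of dimension $d\geq1$, and let $A\to M$
be a holomorphic affine bundle modelled on $T^*M$. Choose a smooth section $s$.
Then $\omega=\dbar s$ is a $\dbar$-closed $(1,1)$-form on $M$. Its Dolbeault
class does not depend on $s$, and we call it the \emph{class of $A$}. Recall
that the integral of a product of $\dbar$-closed $(1,1)$-forms over a compact
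complex orbifold depends only on their Dolbeault classes.

Let $P$ be a holomorphic function on $A$ with values in a line bundle on $M$,
polynomial on each fibre. Let $B\subset M$ be a closed suborbifold of positive
codimension. Suppose that over $M\setminus B$ we have a smooth complex line
subbundle $\ell\subset T^*M$ such that, for a local frame $u$ of $\ell$, the
polynomial $t\mapsto P(s+tu)$ has degree exactly $a\geq 1$ at every point.
Define $\eta$ to be the component of degree $2d-1$ of
\begin{equation}\label{eq:Eta}
  \sum_{t}\int_0^t u\wedge e^{\omega+\lambda\dbar u}\,d\lambda
  =\sum_{k\geq1}\frac{\sum_t t^k}{k!}\,
   u\wedge(\dbar u)^{k-1}\wedge e^{\omega},
\end{equation}
where $t$ runs over the $a$ roots of $P(s+tu)$, with multiplicity. The power
sums of the roots are smooth functions. Replacing $u$ by $fu$ divides the roots
by $f$ and, since $u\wedge u=0$, multiplies $u\wedge(\dbar u)^{k-1}$ by $f^k$.
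Thus $\eta$ is a well defined smooth $(d,d-1)$-form on $M\setminus B$.

\begin{theorem}\label{thm:Localization}
If $B_\varepsilon$ are tubular neighbourhoods shrinking to $B$, then
\[
  a\int_M e^{\omega}=\lim_{\varepsilon\to0}\int_{\partial B_\varepsilon}\eta .
\]
\end{theorem}

The proof rests on one lemma.

\begin{lemma}\label{lem:Degenerate}
If $\sigma$ is a smooth section of $A$ over an open subset of $M\setminus B$
and $P(\sigma)=0$, then $(\dbar\sigma)^d=0$.
\end{lemma}

\begin{proof}
Take holomorphic coordinates $x$ on $M$ and affine coordinates $y$ on the
fibres. If $(\dbar\sigma)^d$ is not zero, the matrix
$(\partial\sigma_i/\partial\bar x_j)$ is invertible on some open set. Let
$f(x,y)$ be holomorphic with $f(x,\sigma(x))=0$ on this set. Applying $\dbar$
shows that each $\partial f/\partial y_i$ has the same property. By induction,
all $y$-derivatives of $P$ vanish along $\sigma$. Then $P$ is zero on a whole
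fibre, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Localization}]
On the dense open set where the number of distinct roots is locally constant,
each root $t$ is locally a smooth function. There
\[
  \dbar\int_0^t u\wedge e^{\omega+\lambda\dbar u}\,d\lambda
  =(1+\dbar t\wedge u)\wedge e^{\omega+t\dbar u}-e^\omega
  =e^{\dbar(s+tu)}-e^{\omega}.
\]
By the lemma, $e^{\dbar(s+tu)}$ has no component of top degree. Summing over
the roots gives $d\eta=\dbar\eta=-a\,\omega^d/d!$, and by continuity this holds
on all of $M\setminus B$. Now apply Stokes' theorem to
$M\setminus B_\varepsilon$.
\end{proof}

\section{Projective connections on stable curves}
\label{sect:Proj}

Let $M=\Mbar_{g,n}$, with universal curve $\pi\colon C\to M$ and divisor of
marked points $D$. Put $L=\omega_\pi(D)$, so that $\kappa_1=\pi_*c_1(L)^2$. A
\emph{special point} is a marked point or a node. At such a point $L^2$ has the
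canonical generator $(dz/z)^2$, so a section of $L^2$ has a numerical
\emph{value} there. The sections with value zero at all special points form the
subsheaf $F=\Omega_{C/M}(D)\otimes\omega_\pi$ of $L^2$.

We recall the standard facts that we use; see
\cite[Chapters XI, XIII, XVII]{ACG} and \cite{Wol}.

\smallskip
\noindent(i) One has $R^1\pi_*F=0$, and the connecting map of
\begin{equation}\label{eq:KS}
  0\to\pi^*\Omega_M\otimes\omega_\pi\to\Omega_C(\log D)\otimes\omega_\pi
  \to F\to0
\end{equation}
is an isomorphism $\pi_*F\cong\Omega_M$, dual to the Kodaira--Spencer map.

\smallskip
\noindent(ii) This extends to
$\pi_*(L^2(-D))\cong\Omega_M(\log\partial M)$. We scale the isomorphism by a
universal constant so that a section with value $T$ at a node with smoothing
parameter $\tau$ has polar part $\frac{i}{2\pi}T\,d\tau/\tau$.

\smallskip
\noindent(iii) Likewise, sections of $\pi_*L^2$ with value zero at the nodes
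are the $(\mathbb{C}^*)^n$-invariant $1$-forms on the bundle of nonzero tangent
vectors $v_1,\dots,v_n$ at the marked points. A section with values $T_j$ at
these points restricts to $\frac{i}{2\pi}\sum T_j\,dv_j/v_j$ on the fibres. The
constant is the same as in (ii), because $\tau$ is a linear coordinate on the
tensor product of the two tangent lines at the node, and rescaling $\tau$ or
$v_j$ amounts to regluing along a small circle by the flow of $z\partial_z$.

\smallskip
\noindent(iv) Under a gluing map, $\kappa_1$ pulls back to the sum of the
classes $\kappa_1$ of the factors, and $\psi_j$ to $\psi_j$. The normal line
that smooths a node has class minus the sum of the $\psi$ classes of its two
branches.

\smallskip
Write a local generator of $L$ as $d\xi$, and let $\partial_\xi$ be the dual
vector field along the fibres. Near a special point one may take $\xi=\log z$.
A \emph{projective connection} $Q$ assigns to each generator a holomorphic
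function $Q^\xi$, subject to
\[
  Q^\xi d\xi^2=Q^{\xi'}d\xi'^2
  -\bigl(2(\log G)_{\xi\xi}-(\log G)_\xi^2\bigr)d\xi^2,
  \qquad d\xi'=G\,d\xi .
\]
This is the Schwarzian rule that makes $4\partial_\xi^2-Q^\xi$ a well defined
operator from $L^{-1/2}$ to $L^{3/2}$. Two projective connections differ by a
section of $L^2$. Since $\partial_\xi$ vanishes at the special points, $Q$ has
a well defined value at each of them. Value $x^2$ means a regular singular
point with exponent difference $x$.

Fix complex numbers $a_1,\dots,a_n$. Consider projective connections, defined
over open subsets of $M$, with value $a_j^2$ at the marked point $p_j$ and
value zero at all nodes. By (i) they are the local sections of an affine bundle
$A$ modelled on $T^*M$.

\begin{proposition}\label{prop:Class}
The class of $A$ is $\kappa_1-\sum_j a_j^2\psi_j$.
\end{proposition}

\begin{proof}
The bundle $A$ is the sum of the bundle $A_0$, for which all $a_j=0$, and the
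affine bundle of sections of $L^2$ with values $a_j^2$ at the $p_j$ and zero at
the nodes. By (iii), Hermitian metrics on the tangent lines give the latter a
smooth section $\frac{i}{2\pi}\sum a_j^2\,\partial\log\|v_j\|^2$. Its class is
therefore $-\sum a_j^2\psi_j$.

The class of $A_0$ lies in $H^1(M,\pi_*F)=H^1(C,F)$. We compute it with the
Dolbeault resolution, which is valid for all coherent sheaves because smooth
functions are flat over holomorphic ones \cite{Mal}. Choose a smooth Hermitian
metric $\|d\xi\|^2=e^\varphi$ on $L$. The functions
$2\varphi_{\xi\xi}+\varphi_\xi^2$ obey the Schwarzian rule, and they are smooth
multiples of the equations of the special points. So the class is represented
by
\[
  2\bigl(\dbar\varphi_{\xi\xi}+\varphi_\xi\,\dbar\varphi_\xi\bigr)\,d\xi^2 .
\]
Regard the curvature $R=\dbar\partial\varphi$ as a $(0,1)$-form with values in
$\Omega_C$. Denote the map $\Omega_C\to\omega_\pi\subset L$ by a prime, so that
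$R'=\dbar\varphi_\xi\otimes d\xi$. The $(1,0)$-part
$\nabla=\partial+\partial\varphi$ of the Chern connection of $L$ takes
$\omega_\pi=L(-D)$ to $\Omega_C(\log D)\otimes\omega_\pi$. Hence, up to a
universal sign, $2\nabla R'$ is a global lift of our representative to the
middle term of \eqref{eq:KS}. Since $\dbar R'=0$, we have
\[
  \dbar(2\nabla R')=2R\wedge R' .
\]
Up to sign, this is the image of $R\wedge R$ under the map
\[
  \Omega_C^2\to\pi^*\Omega_M\otimes\omega_\pi,\qquad
  \alpha\wedge\beta\mapsto\alpha\otimes\beta'-\beta\otimes\alpha',
\]
which induces integration along the fibres. By (i), the class of $A_0$ is thus
$\gamma\,\pi_*c_1(L)^2=\gamma\kappa_1$, for a constant $\gamma$ independent of
$g$ and $n$.

To find $\gamma$, take $(g,n)=(1,1)$. Away from $D$, set $Q^z=0$, where $dz$ is
an invariant differential on the fibres. This connection has value $0$ at the
node. At the marked point put $z=e^\xi$; the Schwarzian rule gives $Q^\xi=1$.
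So for $a_1=1$ the bundle $A$ has a holomorphic section, and
$\gamma\kappa_1=\psi_1$. Both $\kappa_1$ and $\psi_1$ have degree $1/24$ on
$\Mbar_{1,1}$, so $\gamma=1$.
\end{proof}

From now on $a_1=a$ is a positive integer, and
\[
  S_a=\{1-a,\;3-a,\;\dots,\;a-3,\;a-1\}.
\]
Let $z$ be a coordinate at $p_1$ and $\xi=\log z$. On a given curve, a section
of $L^2(-D)$ has an expansion $q=(q_1z+\cdots)\,d\xi^2$, and we put
$\res q=q_1dz\in T^*_{p_1}$.

\begin{lemma}\label{lem:Obstruction}
To each projective connection $Q$ with value $a^2$ at $p_1$ one can attach
$P(Q)\in(T^*_{p_1})^{\otimes a}$, holomorphically in families, with the
following properties.
\begin{enumerate}
\item For a section $q$ of $L^2(-D)$, the polynomial $P(Q+tq)$ has degree at
most $a$ in $t$, with equality if and only if $\res q\neq0$.
\item Suppose that $p_1$ lies on a rational component with exactly two other
special points, at which $Q$ has values $x^2$ and $y^2$. Then, up to a nonzero
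factor independent of $x$ and $y$,
\[
  P(Q)=\prod_{m\in S_a}\bigl((x+m)^2-y^2\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q^\xi=a^2+\sum_{k\geq1}Q_kz^k$, and look for a solution
$f=z^{-a/2}\sum f_kz^k$ of $(4\partial_\xi^2-Q^\xi)f=0$ with $f_0=1$. The
equations are
\[
  4k(k-a)f_k=Q_1f_{k-1}+\dots+Q_kf_0 .
\]
They determine $f_1,\dots,f_{a-1}$. Let $P$ be the right side for $k=a$, so
that
\[
  (4\partial_\xi^2-Q^\xi)f=-Pz^{a/2}(1+O(z))+O(z^{a/2+1})
\]
whatever the remaining $f_k$ are. A change of coordinate multiplies $d\xi$ by
$1+O(z)$, so this description shows that $P(Q)=P\,dz^a$ is intrinsic. By
induction, $P$ is a nonzero multiple of $Q_1^a$ plus terms of lower total
degree in the $Q_k$. This proves (1).

For (2), place the three points at $z=0,1,\infty$. The equation has three
regular singular points, with exponent differences $a,x,y$. The substitution
$f=z^{-a/2}(1-z)^{(1-x)/2}h$ turns the operator into $4/(1-z)$ times the
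hypergeometric operator
\[
  \partial_\xi(\partial_\xi-a)-z(\partial_\xi+\alpha)(\partial_\xi+\beta),
  \qquad \alpha,\beta=\tfrac12(1-a-x\pm y).
\]
The recursion is now $(k+1)(k+1-a)h_{k+1}=(k+\alpha)(k+\beta)h_k$. Its
obstruction is a nonzero constant times
$\prod_{k=0}^{a-1}(k+\alpha)(k+\beta)$. Finally,
$4(k+\alpha)(k+\beta)=(x+m)^2-y^2$ for $m=a-1-2k$.
\end{proof}

\section{Calculating the residues}
\label{sect:Res}

Define the polynomials
\[
  V_{g,n}(a_1,\dots,a_n)
  =\int_{\Mbar_{g,n}}\exp\Bigl(\kappa_1-\sum_j a_j^2\psi_j\Bigr),
\]
taken to be zero if $g<0$ or $2g-2+n\leq0$. Fix a stable pair
$(g,n)\neq(0,3),(1,1)$ with $n\geq1$, and let $K=\{2,\dots,n\}$. Put
\[
  W(x,y)=V_{g-1,n+1}(x,y,a_K)
  +\sum_{\substack{g_1+g_2=g\\ I\sqcup J=K}}
  V_{g_1,|I|+1}(x,a_I)\,V_{g_2,|J|+1}(y,a_J),
\]
\[
  \Phi(m)=-\sum_{j\in K}\int_0^{m+a_j}2x\,V_{g,n-1}(x,a_{K\setminus j})\,dx
  +2\int_0^m\!\!\int_0^{m-x}xy\,W(x,y)\,dy\,dx .
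\]
We shall use the beta integral
\begin{equation}\label{eq:Beta}
  \int_0^m\!\!\int_0^{m-x}x^{2p+1}y^{2q+1}\,dy\,dx
  =\frac{(2p+1)!\,(2q+1)!}{(2p+2q+4)!}\,m^{2p+2q+4}.
\end{equation}

\begin{proposition}\label{prop:Integer}
For every positive integer $a$,
\[
  a\,V_{g,n}(a,a_K)=\sum_{m\in S_a}\Phi(m).
\]
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:Localization} to the bundle $A$ and the function $P$
of Section~\ref{sect:Proj}. By Proposition~\ref{prop:Class}, its left side is
$aV_{g,n}(a,a_K)$. Let $B$ be the locus where $p_1$ lies on a rational
component with exactly three special points. It is the disjoint union of the
divisors $\Delta_j\cong\Mbar_{g,n-1}$, where the other two points are $p_j$ and
a node, and the smooth codimension two locus $Z$, where they are two nodes.

\smallskip
\noindent\emph{The line bundle $\ell$.}
Off $B$, the normalized component containing $p_1$ stays stable when $p_1$ is
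forgotten. By Riemann--Roch it carries a quadratic differential with at most
simple poles at the special points and a true pole at $p_1$. Extended by zero,
this is a covector. Hence $\res\colon T^*M\to T^*_{p_1}$ is onto off $B$, and
by Lemma~\ref{lem:Obstruction}(1) we may take for $\ell$ the image of any
smooth splitting. Splittings can be glued by a partition of unity. We are
therefore free to prescribe $\ell$ near each component of $B$ by a form $u$
with $\res u\neq0$.

\smallskip
\noindent\emph{The residue along $\Delta_j$.}
Let $r$ be the squared norm of the canonical section of
$\mathcal{O}(\Delta_j)$ in some Hermitian metric, and take
$u=\frac{i}{2\pi}\partial\log r$. This is a smooth section of
$\Omega_M(\log\partial M)$, and $\dbar u$ extends smoothly as the Chern form of
$\mathcal{O}(\Delta_j)$. By (ii), along $\Delta_j$ the connection $s+tu$ has
value $t$ at the node of the rational component. By
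Lemma~\ref{lem:Obstruction}(2), $P(s+tu)$ has degree $a$ there, with roots
$t=(m+a_j)^2$, $m\in S_a$. In particular $\res u\neq0$ near $\Delta_j$, and the
power sums in \eqref{eq:Eta} are smooth across $\Delta_j$.

The integral of $u$ over a small normal circle tends to $-1$. By (iv),
$\dbar u$ restricts on $\Delta_j$ to minus the $\psi$ class at the node. So the
contribution of $\Delta_j$ is
\[
  -\sum_t\int_0^t d\lambda\int_{\Delta_j}e^{\omega+\lambda\dbar u}
  =-\sum_{m\in S_a}\int_0^{(m+a_j)^2}
  V_{g,n-1}(\sqrt\lambda,a_{K\setminus j})\,d\lambda .
\]
This gives the first part of $\Phi$.

\smallskip
\noindent\emph{The residue along $Z$.}
Pass to the double cover of a tubular neighbourhood of $Z$ on which the two
nodes are labelled $+$ and $-$. The preimage $\widetilde Z$ of $Z$ is the
disjoint union of the moduli spaces occurring in $W$. It is the transverse
intersection of the two boundary branches on which one of these nodes persists.
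Let $r_\pm$ be the squared norms of their canonical sections, for metrics
exchanged by the deck transformation. Put
\[
  u_\pm=\frac{i}{2\pi}\partial\log r_\pm,\qquad
  \rho=\frac{r_+}{r_++r_-},\qquad
  u=\rho u_+-(1-\rho)u_-
   =\frac{i}{2\pi}\,\frac{\partial r_+-\partial r_-}{r_++r_-}.
\]
The form $u$ is smooth off $\widetilde Z$. The deck transformation changes its
sign, so the line it spans descends.

Regard $\rho\in[0,1]$ as an independent parameter. Along $\widetilde Z$, the
connection $s+tu$ has values
\begin{equation}\label{eq:Values}
  x^2=t\rho,\qquad y^2=-t(1-\rho)
\end{equation}
at the two nodes. In Lemma~\ref{lem:Obstruction}(2), the factor with $m=0$ is
then $t$, and the factors with indices $m$ and $-m$ multiply to
$t^2-2m^2(2\rho-1)t+m^4$. Thus $P(s+tu)$ has degree $a$ on
$\widetilde Z\times[0,1]$. By compactness $\res u\neq0$ nearby, and the power
sums of the roots are smooth in the point and in $\rho$. If
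$\rho=\cos^2(\theta/2)$ with $0\leq\theta\leq\pi$, the roots on $\widetilde Z$
are $t=m^2e^{\pm i\theta}$, $m\in S_a$, the sign being that of $m$.

The form $\Theta=\rho\,\dbar u_+-(1-\rho)\,\dbar u_-$ is a combination of
smooth Chern forms, and $\dbar u=\dbar\rho\wedge(u_++u_-)+\Theta$. Therefore
\[
  u\wedge e^{\lambda\dbar u}
  =\bigl(u-\lambda\,\dbar\rho\wedge u_+\wedge u_-\bigr)\wedge e^{\lambda\Theta}.
\]
In $\eta$ we may replace $\dbar\rho$ by $d\rho$, as the difference would have
type $(d+1,d-2)$. Locally, choose smooth normal coordinates $\zeta_\pm$ which
are positive multiples of holomorphic equations of the branches and satisfy
$|\zeta_\pm|^2=r_\pm$. Then $u_\pm-\frac{i}{2\pi}d\zeta_\pm/\zeta_\pm$ is
smooth. Rescale the normal spheres $r_++r_-=\varepsilon^2$ to unit size. The
forms $u$ and $d\rho\wedge u_+\wedge u_-$ stay bounded, while the components of
smooth forms along the spheres tend to zero. So only the part of
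$d\rho\wedge u_+\wedge u_-$ of degree three along the spheres survives. That
part is
\[
  (2\pi)^{-2}\,d\rho\wedge d\arg\zeta_+\wedge d\arg\zeta_-,
\]
which is positive for the boundary orientation. By (iv), $\dbar u_\pm$ restrict
on $\widetilde Z$ to $-\psi_\pm$. Allowing for the double cover, the
contribution of $Z$ is
\begin{equation}\label{eq:Node}
  -\frac12\int_0^1d\rho\sum_t\int_0^t\lambda\,
  W\bigl(\sqrt{\lambda\rho},\sqrt{-\lambda(1-\rho)}\bigr)\,d\lambda .
\end{equation}

Here $W$ is a polynomial in $x^2$ and $y^2$, so it is enough to treat a
monomial $x^{2p}y^{2q}$. The inner integral is then $t^2x^{2p}y^{2q}/(p+q+2)$,
with $x,y$ as in \eqref{eq:Values}. For the root indexed by $m$ we may take
\[
  x=\tfrac m2\bigl(1+e^{\pm i\theta}\bigr),\qquad y=m-x .
\]
As $\rho$ runs from $0$ to $1$, the point $x$ runs from $0$ to $m$, and
\[
  t^2d\rho=x^2\,d(y^2)-y^2\,d(x^2)=-2m\,xy\,dx .
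\]
This root therefore contributes to \eqref{eq:Node} the amount
\[
  \frac{m}{p+q+2}\int_0^m x^{2p+1}(m-x)^{2q+1}\,dx
  =2\,\frac{(2p+1)!\,(2q+1)!}{(2p+2q+4)!}\,m^{2p+2q+4}.
\]
By \eqref{eq:Beta}, this gives the second part of $\Phi$.
\end{proof}

It remains to compare coefficients. Write
\[
  \br{\kappa_1^{k_0}\tau_{k_1}\cdots\tau_{k_n}}_g
  =\int_{\Mbar_{g,n}}\kappa_1^{k_0}\psi_1^{k_1}\cdots\psi_n^{k_n},
\]
and let $\tau_{k(I)}=\prod_{i\in I}\tau_{k_i}$. A bracket is zero if it is
unstable, has a negative index or has the wrong degree. These are the numbers
of \cite{Saf}, where $\kappa_1$ is written as the Weil--Petersson class divided
by $2\pi^2$. The two excluded pairs $(g,n)$ supply the initial values
$\br{\tau_0^3}_0=1$ and $\br{\tau_1}_1=\br{\kappa_1\tau_0}_1=1/24$.

\begin{theorem}\label{thm:Recursion}
Let $n\geq1$, $2g-2+n>0$ and $(g,n)\neq(0,3),(1,1)$. For all
$k_0,\dots,k_n\geq0$,
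\begin{align*}
  &(2k_1+1)!!\,\br{\kappa_1^{k_0}\tau_{k_1}\cdots\tau_{k_n}}_g\\
  &\quad=\sum_{j=2}^n\sum_{l=0}^{k_0}\frac{k_0!}{(k_0-l)!}\,
   \frac{(2(l+k_1+k_j)-1)!!}{(2k_j-1)!!}\,\beta_l\,
   \br{\kappa_1^{k_0-l}\tau_{k_1+k_j+l-1}\tau_{k(K\setminus j)}}_g\\
  &\qquad+\frac12\sum_{l=0}^{k_0}\;\sum_{d_1+d_2=l+k_1-2}
   (2d_1+1)!!\,(2d_2+1)!!\,\beta_l
   \Biggl[\frac{k_0!}{(k_0-l)!}
   \br{\kappa_1^{k_0-l}\tau_{d_1}\tau_{d_2}\tau_{k(K)}}_{g-1}\\
  &\qquad\qquad+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=K}}\;
   \sum_{m_0+n_0=k_0-l}\frac{k_0!}{m_0!\,n_0!}
   \br{\kappa_1^{m_0}\tau_{d_1}\tau_{k(I)}}_{g_1}
   \br{\kappa_1^{n_0}\tau_{d_2}\tau_{k(J)}}_{g_2}\Biggr],
\end{align*}
where
\[
  \beta_l=(2^{2l+1}-4)\frac{\zeta(2l)}{(2\pi^2)^l}
  =(-1)^{l-1}2^l(2^{2l}-2)\frac{B_{2l}}{(2l)!}.
\]
\end{theorem}

\begin{proof}
Both sides vanish unless $k_0+\dots+k_n=3g-3+n$, so assume this equality. Put
$U(a)=aV_{g,n}(a,a_K)$. For integers $a\geq2$ we have
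$S_{a+1}=S_{a-1}\sqcup\{a,-a\}$, so Proposition~\ref{prop:Integer} gives
\begin{equation}\label{eq:Difference}
  U(a+1)-U(a-1)=\Phi(a)+\Phi(-a).
\end{equation}
This is then an identity of polynomials. It says that
$(\sinh\partial_a)U=\Phi^{\mathrm{ev}}$, the even part of $\Phi$. Since
$z/\sinh z=\sum_l\beta_l(-z^2/2)^l$, we obtain
\begin{equation}\label{eq:Solved}
  \partial_aU=\sum_{l\geq0}\beta_l
  \bigl(-\tfrac12\partial_a^2\bigr)^l\,\Phi^{\mathrm{ev}} .
\end{equation}

Use the basis $e_k(a)=(-2a^2)^k/(2k)!$. It satisfies
$-\frac12\partial_a^2e_k=e_{k-1}$ and $(-a^2)^k/k!=(2k-1)!!\,e_k(a)$. We take
the coefficient of
\[
  e_{k_1}(a)\prod_{i\in K}\frac{(-a_i^2)^{k_i}}{k_i!}
\]
in \eqref{eq:Solved}. On the left it is
$(2k_1+1)!!\,\br{\kappa_1^{k_0}\tau_{k_1}\cdots\tau_{k_n}}_g/k_0!$. On the
right, the $l$-th term selects the coefficient of $e_{k_1+l}(a)$ in
$\Phi^{\mathrm{ev}}$.

For the first part of $\Phi$, we have
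\[
  -\int_0^{a+a_j}2x\,\frac{(-x^2)^k}{k!}\,dx=(2k+1)!!\,e_{k+1}(a+a_j),
\]
and the part of $e_{k+1}(a+a_j)$ even in $a$ is
$\sum_{p+q=k+1}e_p(a)e_q(a_j)$. This selects $k=k_1+k_j+l-1$, with weight
$(2k+1)!!/(2k_j-1)!!$. For the second part, \eqref{eq:Beta} gives
\[
  2\int_0^a\!\!\int_0^{a-x}xy\,
  \frac{(-x^2)^{d_1}}{d_1!}\frac{(-y^2)^{d_2}}{d_2!}\,dy\,dx
  =\tfrac12(2d_1+1)!!\,(2d_2+1)!!\,e_{d_1+d_2+2}(a),
\]
which selects $d_1+d_2=l+k_1-2$. In every term the dimension forces the total
power of $\kappa_1$ to be $k_0-l$. Expanding $e^{\kappa_1}$ supplies the
denominator $(k_0-l)!$, or $m_0!\,n_0!$ on a product. Multiplying by $k_0!$
gives the stated formula.
\end{proof}

For $k_0=0$ only the term with $\beta_0=1$ remains, and
Theorem~\ref{thm:Recursion} becomes the Virasoro form of Witten's conjecture
\cite{Wit,Kon}.

\end{document}
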